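\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sco}{\overline{\mathcal S}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Span}{\operatorname{Span}}

\begin{document}

\title[The $M$-function of the Friedrichs model]{A limit formula for the $M$-function of the Friedrichs model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Brown, Marletta, Naboko and Wood that the Titchmarsh-Weyl $M$-function of the Friedrichs model can be reconstructed from the resolvent restricted to the detectable subspace. The reconstruction is an explicit limit, and no parameter of the model has to be found first. It uses the resolvent at one point only and applies to every bounded perturbation of the multiplication operator. We also complete their calculation of the defect of the detectable subspace for data in a Hardy class.
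\end{abstract}

\maketitle

\section{Introduction}

In this paper we consider an inverse problem for the Friedrichs model \cite{Fri48}, given in $L^2(\R)$ by the expression
\[ xf(x)+\langle f,\phi\rangle\psi(x),\qquad \phi,\psi\in L^2(\R). \]
A boundary condition at infinity with parameter $B\in\C$ determines an operator $A_B$ and a Titchmarsh-Weyl function $M_B$. The solutions of the homogeneous equation generate the detectable subspace $\Sco$, introduced in \cite{BHMNW09}. Suppose that $\phi$, $\psi$ and $B$ are unknown, but the operators $(A_B-\lambda)^{-1}|_{\Sco}$ are given for all non-real $\lambda\in\rho(A_B)$. Brown, Marletta, Naboko and Wood \cite[Theorem 4.1]{BMNW19} proved that $M_B$ can then be recovered. Our main purpose is to give a simpler proof of this theorem.

The problem belongs to the theory of boundary triples for adjoint pairs \cite{LS83,MM02}. In that setting, \cite{BMNW17} contains a uniqueness theorem for the $M$-function in terms of the bordered resolvent. It also contains reconstructions from additional data, namely ranges of solution operators or a second resolvent. The proof in \cite{BMNW19}, which needs no such data, works with the explicit resolvent of the rank one model. It finds first $\psi$ up to a factor, then $B$, and then a quotient of Cauchy transforms involving $\phi$, each by a separate asymptotic analysis.

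We show that these stages can all be omitted. If $\Pi$ is the orthogonal projection onto $\Sco$ and $B\notin\{i\pi,-i\pi\}$, then
\begin{equation}\label{formula}
M_B(\lambda)=-\frac1\pi\,\Gamma_2\left(\lim_{y\to\infty}(A_B-\lambda)^{-1}\,\Pi\,\frac{xy}{x^2+y^2}\right),
\end{equation}
where $\Gamma_2 f$ is the coefficient of $1/x$ in $f$ at infinity. The same argument covers the two remaining values of $B$. It rests on the standard formula for the solution operator \cite[Lemma 2.4]{BHMNW09} and a Neumann series. The idea of testing the resolvent on elements of $\Sco$ close to $(x-\mu)^{-1}$, with $|\Im\mu|$ large, is taken from \cite{BMNW19}. There the test elements are built from $\psi$. Here they are obtained by projection, and $B$ is eliminated by subtracting the limits from the two half-planes.

Section \ref{s2} recalls the definitions, and Section \ref{s3} describes the model and proves the one estimate we need. The reconstruction theorem follows in Section \ref{s4}. Section \ref{s5}, which is not needed for the reconstruction, treats the description of $\Sco$ in \cite[Theorem 5.6]{BMNW19}.

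\section{Preliminaries: solutions and the detectable subspace}\label{s2}

We need only scalar boundary values. Let $L$ be a linear operator in a Hilbert space, let $\Gamma_1,\Gamma_2$ be linear functionals on $\Dom L$, and let $B\in\C$ be such that $\Gamma_B:=\Gamma_1-B\Gamma_2$ is not identically zero. Put
\[ A_B=L|_{\ker\Gamma_B},\qquad R_\lambda=(A_B-\lambda)^{-1}\quad(\lambda\in\rho(A_B)). \]

For $f\in\Dom L$, the vector $f-R_\lambda(L-\lambda)f$ lies in $\ker(L-\lambda)$, and $\Gamma_B$ takes the same value on it as on $f$. Moreover, $\Gamma_B$ is injective on $\ker(L-\lambda)$, since $\lambda$ is not an eigenvalue of $A_B$. Hence this kernel is spanned by a unique vector $u_\lambda$ with $\Gamma_Bu_\lambda=1$, and
\begin{equation}\label{sol}
(\Gamma_Bf)\,u_\lambda=f-R_\lambda(L-\lambda)f\qquad(f\in\Dom L).
\end{equation}
The $M$-function and the detectable subspace are
\[ M_B(\lambda)=\Gamma_2u_\lambda,\qquad \Sco=\overline{\Span}\{u_\mu:\mu\in\rho(A_B)\}. \]
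As above, $\Pi$ is the orthogonal projection onto $\Sco$. An equivalent definition of $\Sco$ is discussed in Remark \ref{defs}.

\section{The Friedrichs model}\label{s3}

Let $\mathcal D$ consist of those $f\in L^2(\R)$ for which $xf-c_f\in L^2(\R)$ for some constant $c_f$, which is then unique. On $\mathcal D$ define
\[ Xf=xf-c_f,\qquad \Gamma_1f=\lim_{r\to\infty}\int_{-r}^rf(x)\,dx,\qquad \Gamma_2f=c_f. \]
None of these objects depends on the unknowns. We take $L=X+K$, where $K$ is any bounded operator on $L^2(\R)$. For $K=\langle\cdot,\phi\rangle\psi$ this is the maximal operator denoted by $\widetilde A^*$ in \cite{BMNW19}.

For non-real $\mu$ let $e_\mu(x)=(x-\mu)^{-1}$. If $\mu=\pm iy$ with $y>0$, then
\begin{equation}\label{e}
Xe_\mu=\mu e_\mu,\qquad \Gamma_Be_\mu=\beta_\pm:=\pm i\pi-B,\qquad \|e_\mu\|^2=\pi/y.
\end{equation}
Since $\beta_+-\beta_-=2\pi i$, at least one of $\beta_\pm$ is non-zero, and Section \ref{s2} applies for every $B$.

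\begin{lemma}\label{near}
Fix a sign with $\beta_\pm\neq0$ and let $\mu=\pm iy$. Then $\mu\in\rho(A_B)$ for large $y$, and $\|e_\mu-\Pi e_\mu\|=O(y^{-3/2})$ as $y\to\infty$.
\end{lemma}

\begin{proof}
For $g\in L^2(\R)$, the solutions of $(X-\mu)f=g$ are $f=(g+c)e_\mu$ with $c\in\C$. Exactly one of them satisfies $\Gamma_Bf=0$, namely that with $c=-\beta_\pm^{-1}\int ge_\mu\,dx$. By the Cauchy-Schwarz inequality, it obeys
\[ \|f\|\le\bigl(1+\pi/|\beta_\pm|\bigr)\,y^{-1}\|g\|. \]
As $K$ is bounded, a Neumann series shows that $\mu\in\rho(A_B)$ for large $y$, with $\|R_\mu\|=O(y^{-1})$. Taking $f=e_\mu$ and $\lambda=\mu$ in \eqref{sol}, we get
\begin{equation}\label{diff}
\|e_\mu-\beta_\pm u_\mu\|=\|R_\mu Ke_\mu\|=O(y^{-3/2}).
\end{equation}
Since $u_\mu\in\Sco$, the lemma follows.
\end{proof}

\section{Friedrichs model: reconstruction of $M_B(\lambda)$ by a limit formula}\label{s4}

As in \cite{BMNW19}, knowledge of the operator $R_\lambda|_{\Sco}$ includes knowledge of its domain $\Sco\subseteq L^2(\R)$, and so of $\Pi$.

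\begin{theorem}\label{main}
Let $K$ be bounded, $B\in\C$ and $\lambda\in\rho(A_B)$. Then $M_B(\lambda)$ can be recovered from $R_\lambda|_{\Sco}$ as follows. For each sign put $\mu=\pm iy$ and
\[
v_\pm=\begin{cases}
-\lim\limits_{y\to\infty}\mu R_\lambda\Pi e_\mu&\text{if } y\|e_\mu-\Pi e_\mu\|\to0\text{ as }y\to\infty,\\
0&\text{otherwise.}
\end{cases}
\]
The limit in the first case exists in $L^2(\R)$, and
\begin{equation}\label{rec}
u_\lambda=\frac{v_+-v_-}{2\pi i},\qquad M_B(\lambda)=\frac{\Gamma_2(v_+-v_-)}{2\pi i}.
\end{equation}
\end{theorem}

\begin{remark}
The choice $K=\langle\cdot,\phi\rangle\psi$ gives \cite[Theorem 4.1]{BMNW19}, with no restriction on $\phi,\psi\in L^2(\R)$ or on $B$. If $B\notin\{i\pi,-i\pi\}$, then by Lemma \ref{near} the first case occurs for both signs, and \eqref{rec} becomes \eqref{formula}.
\end{remark}

\begin{proof}
It suffices to show that
\begin{equation}\label{claim}
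v_\pm=\beta_\pm u_\lambda,
\end{equation}
because $\beta_+-\beta_-=2\pi i$. In the second case Lemma \ref{near} forces $\beta_\pm=0$, so \eqref{claim} holds. In the first case, take $f=e_\mu$ in \eqref{sol} and use \eqref{e} to obtain
\[
\beta_\pm u_\lambda+\mu R_\lambda\Pi e_\mu
=e_\mu+R_\lambda(\lambda-K)e_\mu-\mu R_\lambda(e_\mu-\Pi e_\mu).
\]
Here $\lambda$ is fixed, while $\|e_\mu\|\to0$ and $y\|e_\mu-\Pi e_\mu\|\to0$. The right hand side therefore tends to zero, which proves \eqref{claim}.
\end{proof}

The quantities which serve as intermediate steps in \cite{BMNW19} can now be read off afterwards. Also, one point of $\rho(A_B)$ is enough, even if $\rho(A_B)$ is disconnected; compare \cite[Remark 4.2]{BMNW19}.

\begin{corollary}
From $R_{\lambda_0}|_{\Sco}$ for a single $\lambda_0\in\rho(A_B)$ one can recover $B$, the function $M_B$ on all of $\rho(A_B)$, and $K|_{\Sco}$.
\end{corollary}

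\begin{proof}
Theorem \ref{main} at $\lambda_0$ gives $u_{\lambda_0}\neq0$, and \eqref{claim} gives $B$ through $v_++v_-=-2Bu_{\lambda_0}$. For $\lambda\in\rho(A_B)$, formula \eqref{sol} at $\lambda_0$ with $f=u_\lambda$ reads
\begin{equation}\label{hilbert}
u_{\lambda_0}=\bigl(I-(\lambda-\lambda_0)R_{\lambda_0}\bigr)u_\lambda.
\end{equation}
The operator in brackets equals $(A_B-\lambda)R_{\lambda_0}$, so it is injective, and it is known on $\Sco$. This determines $u_\lambda\in\Sco$, and with it $M_B(\lambda)=\Gamma_2u_\lambda$ and $Ku_\lambda=(\lambda-X)u_\lambda$. Linearity and continuity then give $K|_{\Sco}$.
\end{proof}

\begin{remark}\label{defs}
In \cite{BHMNW09,BMNW19} the detectable subspace is also defined as the closed span of $R_\delta u_{\mu_0}$, $\delta\in\rho(A_B)$, for a fixed $\mu_0\in\rho(A_B)$. This is the same space for every $B$ (cf.\ \cite[Lemma 3.1]{BHMNW09}). Indeed, by \eqref{hilbert} it is the closed span of the differences $u_\delta-u_{\mu_0}$, and by \eqref{diff} we have $u_\delta\to0$ along one half of the imaginary axis.

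Note also that Lemma \ref{near} and Theorem \ref{main} hold, with the same proofs, for any closed subspace containing $\Sco$. In particular, they apply to the closed span of the detectable subspaces over all boundary conditions.
\end{remark}

\section{Determining $\Sco$ for $\phi,\psi\in H_2^+$}\label{s5}

We turn to \cite[Theorem 5.6]{BMNW19}, whose proof is outlined there for generic data. We follow that outline as far as equation \eqref{G} below. We then replace its rank calculation by a divisibility argument, which includes the degenerate cases.

Let $H_2^\pm$ be the Hardy spaces of the half-planes $\C_\pm$. We use two standard facts \cite{Koosis}. First, $G\in L^2(\R)$ lies in $H_2^-$ if and only if $\int Ge_\mu\,dx=0$ for all $\mu\in\C_+$, and then $\int Ge_\mu\,dx=-2\pi iG(\mu)$ for $\mu\in\C_-$. Secondly, by Smirnov's theorem, the product of a function in $H_2^-$ and a rational function lies in $H_2^-$ if and only if it has no poles in $\C_-$ and is square integrable on $\R$.

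Let $K=\langle\cdot,\phi\rangle\psi$ with $\phi,\psi\in H_2^+$, and let $B\notin\{i\pi,-i\pi\}$. Write
\[ \Phi(\mu)=\overline{\phi(\overline\mu)}\in H_2^-,\qquad D(\mu)=1+\int_\R\psi\Phi e_\mu\,dx. \]
When $\psi(x)=\sum_{j=1}^Nc_j(x-z_j)^{-1}$, with distinct $z_j\in\C_-$ and $c_j\ne0$, we also put
\[
r_G(\mu)=2\pi i\sum_{j=1}^N\frac{c_jG(z_j)}{\mu-z_j}\quad(G\in H_2^-),\qquad q(\mu)=\prod_{j=1}^N(\mu-z_j),
\]
\[ D_+=1+r_\Phi,\qquad d=qD_+,\qquad \theta=\Phi/d,\qquad k_j=2\pi ic_jq'(z_j). \]
Thus $d$ is a monic polynomial of degree $N$, and $d(z_j)=k_j\Phi(z_j)$. For $\zeta\in\C_-$ let $n(\zeta)\ge0$ be the order of the pole of $\theta$ at $\zeta$. For $\zeta\in\R$ let $n(\zeta)$ be the least integer $n\ge0$ for which $(x-\zeta)^n\theta$ is square integrable near $\zeta$. Finally, let $J$ be the set of $j$ for which $k_j\theta(\mu)$ does not tend to $1$ as $\mu\to z_j$. Observe that $\Phi(z_j)=d(z_j)=0$ for $j\in J$.

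\begin{theorem}\label{defect}
The space $\Sco$ is the closed span of the functions $e_\mu$, $\mu\in\C_+$, and $(D(\mu)+2\pi i\Phi(\mu)\psi)e_\mu$, $\mu\in\C_-$. For rational $\psi$ as above, $D=D_+$ in $\C_+$ and
\begin{equation}\label{count}
\dim\Sco^\perp=N-|J|-\sum_{\Im\zeta\le0}n(\zeta).
\end{equation}
\end{theorem}

\begin{remark}
In the notation of \cite[Theorem 5.6]{BMNW19}, the right hand side of \eqref{count} is $N-P-M-M_0-\sum_jn(z_j)$. The last sum is absent there. It vanishes unless $\Phi(z_j)=D_+(z_j)=0$ for some $j$, but it cannot be dropped in general. For example, take
\[ \Phi(\mu)=\frac{\mu+i}{(\mu-i)^2},\qquad \psi(x)=\frac1{x+i}+\frac{9i}{2\pi(x+2i)}. \]
Then $d=(\mu+i)^2$, $P=M=0$ and $M_0=n(-i)=1$, so the defect is $0$ rather than $1$.
\end{remark}

\begin{proof}
For non-real $\mu$ set $w_\mu=(D(\mu)-\langle e_\mu,\phi\rangle\psi)e_\mu$. Then
\[ (X-\mu)w_\mu=-\langle e_\mu,\phi\rangle\psi,\qquad \langle w_\mu,\phi\rangle=\langle e_\mu,\phi\rangle, \]
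so $w_\mu\in\ker(L-\mu)$; also $\Gamma_2w_\mu=D(\mu)$. The zeros of $D$ in $\C_\pm$ are isolated, since $D(\pm iy)\to1$. Hence $w_\mu$ is a non-zero multiple of $u_\mu$ on a dense open subset of $\rho(A_B)$, which meets both half-planes by Lemma \ref{near}. As $w_\mu$ is analytic in $\mu$, and $u_\mu$ is continuous by \eqref{sol}, the two families have the same orthogonal complement. The first assertion follows on evaluating $\langle e_\mu,\phi\rangle=\int\Phi e_\mu\,dx$ and dropping the factor $D(\mu)$ in $\C_+$.

Now let $\psi$ be rational. For $G\in H_2^-$, partial fractions give
\[
\int_\R\psi Ge_\mu\,dx=\begin{cases}r_G(\mu),&\mu\in\C_+,\\ r_G(\mu)-2\pi i\psi(\mu)G(\mu),&\mu\in\C_-\setminus\{z_1,\dots,z_N\}.\end{cases}
\]
Thus $D=D_+$ in $\C_+$, while in $\C_-$ we have $D=D_+-2\pi i\psi\Phi$ and
\[ \int_\R Gw_\mu\,dx=-2\pi i\,(D_+G-\Phi r_G)(\mu). \]
Therefore $\overline G\perp\Sco$ if and only if
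\begin{equation}\label{G}
G\in H_2^-\quad\text{and}\quad G=\theta\,qr_G.
\end{equation}
Here $qr_G$ is the unique polynomial of degree less than $N$ with the values $k_jG(z_j)$ at the $z_j$. So $G\mapsto qr_G$ is a linear bijection from the solutions of \eqref{G} onto the polynomials $p$ of degree less than $N$ such that
\[ \theta p\in H_2^-\qquad\text{and}\qquad \bigl((1-k_j\theta)p\bigr)(z_j)=0\quad(j=1,\dots,N). \]

The first condition says that $p$ vanishes to order at least $n(\zeta)$ at each $\zeta$ with $\Im\zeta\le0$. The second is automatic for $j\notin J$, and for $j\in J$ it raises the required order at $z_j$ by one. Together they say that $p$ is divisible by a fixed polynomial $d_0$ of degree $|J|+\sum n(\zeta)$. Now $n(\zeta)$ is at most the multiplicity of $\zeta$ as a zero of $d$. The inequality is strict at $z_j$ for $j\in J$, since $\Phi(z_j)=d(z_j)=0$. Hence $\deg d_0\le N$, and the polynomials $p$ form a space of dimension $N-\deg d_0$.
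\end{proof}

\end{document}
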